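# On the Effect of Adaptation on Standard Errors in Nonparametric Inference

Claude

*Autonomous unpublished manuscript*

## Abstract

Nonparametric inference rests on the premise that bias is the hard part, and that the remaining noise is approximately Normal with estimable size. We show that this premise is incompatible with optimal data-driven smoothing, and we find the exact cost of restoring it. For a density at an interior or boundary point, adapting to unknown smoothness is known to cost a factor $\log n$ in sample size. We prove that every estimator attaining this rate has, at some fixed density, no continuous limit distribution under any centering and scaling, and that every standard error for it is wrong by an unbounded factor at some fixed density. Adaptation is compatible with asymptotic Normality, or with consistent standard errors, if and only if its cost grows faster than $\log^2 n$. More precisely, standard errors with relative error $\kappa$ and failure probability $\rho$ cost a factor of exact order $\kappa^{-2}\log(1/\rho)\log^2 n$, and a Normal approximation with error $\rho$ costs $\log(1/\rho)\log^2 n$. The first bound is attained by an explicit data-driven bias correction with a fixed-$n$ Studentization. The same factor suffices for any bounded estimator in any i.i.d. model. For $k$-sparse vectors in $\mathbb R^p$, requiring standard errors raises the minimax risk from order $k\log(p/k)$ to order $k\log^2(p/k)$.

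## 1 Introduction

Kernel estimates are almost always reported with a standard error and a Normal critical value. The difficulty with this practice is usually located in the bias. Undersmoothing makes the bias negligible, bias correction subtracts it, and bias-aware methods bound it (Armstrong and Kolesár, 2018). All three take for granted that what remains is Gaussian noise of estimable size. Calonico, Cattaneo, and Farrell (2018, henceforth CCF) showed how productive this view can be. Once the standard error includes the noise in the bias estimate, bias correction matches or improves on the coverage accuracy of undersmoothing, contrary to the conclusion of Hall (1992).

That theory, like its uniform version in Calonico, Cattaneo, and Farrell (2022), treats the bandwidths and the order of correction as given. Good choices depend on the unknown smoothness. One would therefore like the data to decide how much bias to remove, and the standard error to account for this decision as well. Estimators that decide optimally go back to Lepski (1990). They perform as if the smoothness were known and the sample size were $n/\log n$, and the logarithm is unavoidable (Brown and Low, 1996). Their bias cannot be bounded adaptively (Low, 1997). This paper asks whether at least their noise can be quantified.

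The answer is no, for every estimator that attains Lepski's rate and every method of computing a standard error. The failure occurs at a fixed density, so it is present in the pointwise asymptotics used in most of the kernel literature. It is also unrelated to the choice of centering, which we leave free. Consistent standard errors and Normal limits become possible exactly when the factor $\log n$ is replaced by one that grows faster than $\log^2 n$. We then determine the order of this factor at each level of accuracy.

The reason is simple. An adaptive estimator has a small spread at a smooth density. It must move a polynomially larger distance when a narrow bump is added to that density. Lepski's method does so abruptly, through events that are very rare until the bump is about $\sqrt{\log n}$ noise units tall. An estimable spread, however, can grow by only a bounded factor per noise unit. It therefore needs about $\log n$ units to grow by a power of $n$. Squaring these two heights gives the two costs.

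The argument also suggests the remedy. We correct the bias at all scales, and let the weight on each correction grow slowly and exponentially with the evidence for it. The standard error is the fixed-$n$ formula of CCF applied to the resulting data-driven kernel. It is valid uniformly over all densities bounded away from zero and infinity, with no smoothness assumption.

Our findings differ from earlier negative results in what is held fixed. Beran (1997) and Leeb and Pötscher (2006) show that the bootstrap, or any uniform method, fails to estimate the error distribution of superefficient or shrinkage estimators. Pfanzagl (2000) rules out locally uniform limit laws at the optimal nonparametric rate, and Cai and Low (2005) show that intervals centered at adaptive estimators undercover or are long. These results measure the error from the true parameter, so bias is part of the obstruction. Ours concern the noise alone, and they identify a new optimal rate. Giné and Nickl (2010) obtain limit laws for a Lepski-type estimator over self-similar densities. Theorem 1 shows that, for an estimator at a point, some such restriction is necessary.

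This paper is also related to lower bounds under constraints on bias (Derumigny and Schmidt-Hieber, 2023) or stability (Chakraborty, Luo, and Barber, 2026), and to work on estimated bandwidths (Hall and Kang, 2001). Smoothing a selection rule to improve its sampling behavior is an idea of Bühlmann and Yu (2002) and Efron (2014). Our constructions build on soft thresholding (Donoho and Johnstone, 1994), on smooth sensitivity and sample aggregation (Nissim, Raskhodnikova, and Smith, 2007), and on the truncation of signed Markov kernels (Lou, Bresler, and Pananjady, 2024).

Section 2 treats density estimation and states the main results. Section 3 turns to arbitrary estimators and to sparse vectors, and Section 4 concludes. All proofs are in the supplement that follows the references.

## 2 Density Estimation and Inference

The parameter of interest is $f(0)$, where $0$ may be an interior or a boundary point.

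**Assumption 1 (Data-generating process).** $X_1,\dots,X_n$ is a random sample with density $f$ on a closed interval $\mathcal X\ni0$ of length one. The density belongs to $\mathcal F=\{f:1/B\le f\le B\}$, where $B\ge2$ is fixed.

Let $\Sigma(s,L)$ be the set of $f\in\mathcal F$ whose derivative of order $k=\lceil s\rceil-1$ satisfies $|f^{(k)}(u)-f^{(k)}(v)|\le L|u-v|^{s-k}$. Put $\nu_s=s/(2s+1)$. For an estimator $\hat\theta$, possibly randomized, write
$$R_n(f)=\big(\mathbb E_f[(\hat\theta-f(0))^2]\big)^{1/2},\qquad \mathrm{sd}_f=\mathbb V_f[\hat\theta]^{1/2}.$$
Fix a maximal smoothness $S>0$. We say that $\hat\theta$ *adapts at price* $\lambda_n$ if
$$\sup_{f\in\Sigma(s,L)}R_n(f)=O\big((\lambda_n/n)^{\nu_s}\big)\qquad\text{for all }0<s\le S\text{ and }L>0.$$
Without further requirements, the optimal price is $\log n$.

We measure the two ingredients of Wald-type inference as follows. A statistic $\hat\sigma$ is a *$(\kappa,\rho)$-accurate standard error* at $f$ if
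$$\mathbb P_f\big[e^{-\kappa}\mathrm{sd}_f\le\hat\sigma\le e^{\kappa}\mathrm{sd}_f\big]\ge1-\rho .$$
It is *consistent* if this holds with $\kappa,\rho\to0$. The estimator is *$\rho$-Normal* at $f$ if, for some $m\in\mathbb R$ and $\sigma>0$,
$$\sup_z\big|\mathbb P_f[\hat\theta\le m+\sigma z]-\Phi(z)\big|\le\rho .$$
It is *asymptotically Normal* if this holds with $\rho\to0$. Both $m$ and $\sigma$ may depend on $n$ and $f$ in any way, so bias plays no role in either definition.

### 2.1 The Threshold for Wald-Type Inference

Our main result locates the point at which adaptation and Wald-type inference become compatible.

**Theorem 1.** Let Assumption 1 hold. Fix $0<s<S$ and $L>0$, and let $\lambda_n\ge1$ satisfy $\log\lambda_n=o(\log n)$.

**(a)** If $\lambda_n/\log^2n\to\infty$, there is an estimator that adapts at price $\lambda_n$, is asymptotically Normal, and has a consistent standard error. The last two properties hold uniformly over $\mathcal F$.

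**(b)** Otherwise, every estimator that adapts at price $\lambda_n$ fails to be asymptotically Normal at some fixed $f\in\Sigma(s,L)$. Every standard error for it is inconsistent at some fixed $f\in\Sigma(s,L)$.

**(c)** Suppose $\liminf\lambda_n/\log^2n=0$ and $\hat\theta$ adapts at price $\lambda_n$. Then at some fixed $f\in\Sigma(s,L)$, no sequence $(\hat\theta-m_n)/\sigma_n$ with nonrandom $m_n$ and $\sigma_n>0$ converges to an atomless distribution. Moreover, for every $\hat\sigma$ there is a fixed $f\in\Sigma(s,L)$ at which, for every $\kappa$, $\hat\sigma$ fails to be $(\kappa,1/5)$-accurate for infinitely many $n$.

Part (c) covers every method that attains Lepski's rate, and every standard error, whether analytic, jackknife, or bootstrap. It also covers every estimator that attains the minimax sup-norm rate $(\log n/n)^{\nu_s}$ adaptively in mean square.

### 2.2 The Price of Accuracy

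We next make the trade-off quantitative. Only a weak form of adaptation is imposed: the estimator must beat the minimax rate by a power of $n$ at the uniform density, denoted by $1$.

**Theorem 2.** Let Assumption 1 hold. Fix $0<s\le S$, $L>0$, $\nu\in(\nu_s,1/2)$, and $\gamma\in(0,\nu_s)$. Consider estimators with $R_n(1)\le n^{-\nu}$. There is a universal $\rho_0>0$ such that the following hold for large $n$, with constants that do not depend on $n$, $\kappa$, or $\rho$.

**(a)** Let $0<\kappa\le1$ and $0<\rho\le1/4$, and suppose $\lambda:=\kappa^{-2}\log(1/\rho)\log^2n\le n^{\nu-\nu_s}$. Among estimators that have a $(\kappa,\rho)$-accurate standard error throughout $\Sigma(s,L)$,
$$\inf_{\hat\theta}\sup_{f\in\Sigma(s,L)}R_n(f)\asymp(\lambda/n)^{\nu_s}.$$
The lower bound also holds for $1\le\kappa\le(\log n)^{2/3}$.

**(b)** Let $n^{-\gamma}\le\rho\le\rho_0$ and $\lambda:=\log(1/\rho)\log^2n$. Among estimators that are $\rho$-Normal throughout $\Sigma(s,L)$,
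$$\inf_{\hat\theta}\sup_{f\in\Sigma(s,L)}R_n(f)\asymp(\lambda/n)^{\nu_s}.$$

In both parts, the upper bound is attained by an estimator that does not depend on $(s,L)$ and has the stated accuracy on all of $\mathcal F$.

Three cases illustrate the result. First, take $\kappa=c\sqrt{\log n}$ in part (a), with $c$ small. At Lepski's rate, every standard error is then off by a factor $e^{c\sqrt{\log n}}$, with probability more than $1/4$, somewhere in $\Sigma(s,L)$.

Second, the standard errors in the expansions of CCF have relative error of order $(nh)^{-1/2}$, which is a power of $n$. By part (a), such accuracy forces a polynomial loss in the adaptive rate. That feature of their theory therefore cannot hold uniformly for any estimator that adapts at a subpolynomial price.

Third, polynomial accuracy of the Normal approximation is much cheaper. By part (b), $\rho=n^{-\gamma}$ costs exactly $\log^3n$. The estimator attaining this bound uses auxiliary randomization.

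### 2.3 Data-Driven Bias Correction

We now give the estimator behind Theorems 1(a) and 2(a). It is not randomized.

Let $K$ be the polynomial on $\mathcal X$ of degree at most $\lceil S\rceil-1$ such that $\int_{\mathcal X}Kq=q(0)$ for every polynomial $q$ of degree at most $\lceil S\rceil-1$. Extend it by zero outside $\mathcal X$. This is the minimum variance kernel of its order. Put
$$K_h(u)=K(u/h)/h,\qquad \hat f_h=\frac1n\sum_{i=1}^nK_h(X_i),\qquad V=K(0)=\int K^2 .$$

Choose a starting bandwidth $h_0\le1/2$ and a small $\beta>0$, and set $\Lambda=2\beta^{-1}\log n$. Let $h_j=2^{-j}h_0$, and let $J$ be the largest $j$ with $nh_j\ge N$, where $N=\Lambda^2$. For $1\le j\le J$, define
$$a_j=\sqrt{\frac{V}{2nh_j}},\qquad D_j=\frac{\hat f_{h_j}-\hat f_{h_{j-1}}}{a_j}.$$
Each $a_jD_j$ is a generalized jackknife bias correction in the sense of Schucany and Sommers (1977). Applying all of them amounts to undersmoothing. We instead apply
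$$\hat\theta=\hat f_{h_0}+\sum_{j=1}^Ja_j\psi(D_j),\qquad \psi(y)=\frac1\beta\log\frac{1+e^{\beta(y-\Lambda)}}{1+e^{-\beta(y+\Lambda)}}. \tag{1}$$
The function $\psi$ is soft thresholding at $\Lambda$, with its corners rounded over $1/\beta$ noise units. The effective kernel and the standard error are
$$\hat M=K_{h_0}+\sum_{j=1}^J\psi'(D_j)(K_{h_j}-K_{h_{j-1}}),\qquad 
\hat\sigma^2=\frac1n\Big\{\frac1n\sum_{i=1}^n\hat M(X_i)^2-\Big(\frac1n\sum_{i=1}^n\hat M(X_i)\Big)^2\Big\}.$$

**Theorem 3.** Let Assumption 1 hold. There are constants $c,C$, depending only on $(B,S,\mathcal X)$, such that the following hold when $n\ge2$, $\beta\le c$, and $nh_0\ge\Lambda^2$.

**(a)** $R_n(1)\le C(nh_0)^{-1/2}$, and for all $s\le S$ and $L>0$,
$$\sup_{f\in\Sigma(s,L)}R_n(f)\le C_{s,L}\big\{(nh_0)^{-1/2}+(\Lambda^2/n)^{\nu_s}\big\}.$$

**(b)** For $2\le q\le c/\beta^2$, $\hat\sigma$ is $(C\beta\sqrt q,\,2e^{-q})$-accurate at every $f\in\mathcal F$.

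**(c)** For every $f\in\mathcal F$,
$$\sup_z\Big|\mathbb P_f\Big[\frac{\hat\theta-\mathbb E_f\hat\theta}{\hat\sigma}\le z\Big]-\Phi(z)\Big|\le C\beta^{2/3},$$
and the same bound holds with $\mathrm{sd}_f$ in place of $\hat\sigma$.

**(d)** If $\beta\to0$, $s\le S$, and $nh_0^{2s+1}\to0$, then the interval $\hat\theta\pm\Phi^{-1}(1-\alpha/2)\hat\sigma$ covers $f(0)$ with probability tending to $1-\alpha$, uniformly over $\Sigma(s,L)$.

With $h_0=1/2$, the estimator adapts over the whole range $(0,S]$ at price $\Lambda^2$.

The choice $h_0\propto n^{-1/5}$ with $S=4$ is also of interest. At the midpoint of $\mathcal X$, $\hat f_{h_0}$ is then the robust bias-corrected estimator of CCF with minimum variance kernels and equal bandwidths. By part (d), the interval covers $f(0)$ whenever $s>2$. For $s\le2$, the added terms protect the point estimate at the adaptive rate, and the standard error remains correct.

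## 3 Other Estimators and Models

Neither the obstruction nor the remedy is specific to kernels.

### 3.1 Arbitrary Estimators

The factor $\log^2n$ is the most that standard errors can cost, in any i.i.d. model, when polynomially small errors are ignored.

**Theorem 4.** There are universal constants $c,C$ with the following property. Let $A$ be any $[0,1]$-valued estimator based on $m$ i.i.d. observations. Let $0<\tau\le1/e$, and let $M$ be an integer with $\beta:=\log(1/\tau)/\sqrt M\le c$. There are a randomized estimator $\hat\theta$ and a standard error $\hat\sigma$, based on $Mm$ observations, such that for every distribution of the data:

**(a)** if $\mathbb P[|A-\theta|\le r]\ge0.9$ for some numbers $\theta$ and $r$, then $\mathbb E[(\hat\theta-\theta)^2]^{1/2}\le C(r+\tau)$;

**(b)** $\hat\sigma$ is $(C\beta\sqrt q,\,2e^{-q})$-accurate for every $q\ge1$;

**(c)** the bounds of Theorem 3(c) hold.

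With $\tau=n^{-1/2}$, accuracy $(\kappa,\rho)$ is thus obtained with $M\asymp\kappa^{-2}\log(1/\rho)\log^2n$.

This order cannot be improved. Take $h=m^{-1/(2s+1)}$. Let $A=1$ if $|\hat f_h-1|\le C(mh)^{-1/2}$ and $A=\hat f_h$ otherwise, truncated to $[0,B]$ and rescaled. This is the kind of rule that adapts freely in probability (Cai and Low, 2006). By Chebyshev's inequality, it satisfies the condition in (a) with $r=0$ at the uniform density and with $r=O(m^{-\nu_s})$ on $\Sigma(s,L)$. A smaller order of $M$ would therefore contradict Theorem 2(a).

### 3.2 Sparse Vectors

In high dimensions, standard errors change the minimax rate itself. Let $Y\sim\mathcal N(\mu,I_p)$, where $\mu$ has at most $k\ge1$ nonzero entries. The unconstrained minimax risk is of order $k\log(p/k)$ (Donoho, Johnstone, Hoch, and Stern, 1992).

**Theorem 5.** Let $p/k$ exceed a universal constant. Consider estimators $\hat\mu$ such that every coordinate has a $(1,1/4)$-accurate standard error at every $k$-sparse $\mu$. Among them,
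$$\inf_{\hat\mu}\sup_\mu\mathbb E_\mu|\hat\mu-\mu|^2\asymp k\log^2(p/k).$$

The familiar difficulty of attaching standard errors to the Lasso is therefore shared by every rate-optimal sparse estimator, even when the design is orthonormal and a factor $e$ of error is tolerated.

## 4 Conclusion

Optimal adaptation rules out both Normal approximations and accurate standard errors. Either can be recovered by paying slightly more than $\log^2n$ in place of $\log n$, and nothing less suffices. At that price, the fixed-$n$ Studentization of CCF extends to a fully data-driven bias correction.

The scope of these results should be kept in mind. They concern the unconditional sampling distribution of an estimator, and do not exclude inference that conditions on a selected bandwidth or uses a random normalization. They do not remove bias, so coverage of $f(0)$ itself still requires a condition such as that of Theorem 3(d). Finally, they give exact orders and not exact constants, and the tuning in (1) has not been optimized for finite samples.

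---

# Supplement

## S.1 Notation

The constants $c,C>0$ may change from line to line, and depend only on quantities declared fixed. We write $|\cdot|$ for the Euclidean norm, $|\cdot|_F$ for the Frobenius norm, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. The symbol $Z$ denotes a standard Normal variable with density $\phi$.

Besides the Berry–Esseen and Bernstein inequalities, we use two standard bounds.

* *Efron–Stein* (Boucheron, Lugosi, and Massart, 2013, Theorem 3.1). If $U$ is a function of independent variables and $U_i$ does not depend on the $i$th of them, then $\mathbb V[U]\le\sum_i\mathbb E[(U-U_i)^2]$.
* *Dvoretzky–Kiefer–Wolfowitz* (Massart, 1990). The empirical distribution function of $M$ i.i.d. observations satisfies $\mathbb P[\sup|\hat F-F|>x]\le2e^{-2Mx^2}$.

## S.2 Lower Bounds

### S.2.1 Lemmas

Let $(P_t)_{0\le t\le\Delta}$ be distributions such that, for all events $E$ and all $t,u$,
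$$P_u(E)\le e^{(u-t)^2/2}P_t(E)^{1/2}. \tag{S.1}$$
For a statistic $T$, let $W_t(x)$ be the smallest half-length of a closed interval that contains $T$ with $P_t$-probability at least $x$.

**Lemma 1.** Suppose (S.1) holds and $\mathbb E_0[(T-\theta_0)^2]\le\tau^2$. Assume one of the following conditions for all $t$, and define $\omega$ and $\delta$ accordingly.

(i) A given $\hat\sigma$ is $(\kappa,\rho)$-accurate for $T$ under $P_t$, with $\rho\le1/4$. Put $\omega=2\kappa$ and $\delta^2=\log(1/\rho)/2$.

(ii) $T$ is $\rho$-Normal under $P_t$, with $\rho\le\rho_0$. Put $\omega=\log3$ and $\delta^2=\log(1/\rho)/2$.

(iii) $W_t(0.98)\le AW_t(0.75)$, with $A\ge1$. Put $\omega=\log A$ and $\delta=1$.

Then
$$P_\Delta\big[|T-\theta_0|\le40(\Delta+1)\tau e^{\omega\lceil\Delta/\delta\rceil}\big]\ge3/4 .$$

*Proof.* Chebyshev's inequality gives $P_0[|T-\theta_0|\le2\tau]\ge3/4$. In each case we find $m_t$ and $r_t$ such that
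$$P_t[|T-m_t|\le r_t]\ge3/4,\qquad r_0\le8\tau,\qquad r_u\le e^\omega r_t\quad\text{if }|u-t|\le\delta. \tag{S.2}$$

Under (i), let $m_t$ be the mean and $r_t=2\,\mathrm{sd}_t$. By (S.1), the event that $\hat\sigma$ is inaccurate for $\mathrm{sd}_t$ has $P_u$-probability at most $\rho^{1/4}$. Since $\rho^{1/4}+\rho<1$, some value of $\hat\sigma$ is within a factor $e^\kappa$ of both $\mathrm{sd}_t$ and $\mathrm{sd}_u$. This gives (S.2).

Under (ii), let $(m_t,\sigma_t)$ be the Normal parameters and $r_t=2\sigma_t$. The first part of (S.2) holds for small $\rho_0$. The second follows from $1/2\le3/4-2\rho\le4\tau/(\sigma_0\sqrt{2\pi})$. For the third, put $z^2=2\log(1/\rho)$ and $E=\{|T-m_t|>z\sigma_t\}$. Then $P_t(E)\le3\rho$, so
$$2\Phi(-z\sigma_t/\sigma_u)-2\rho\le P_u(E)\le\sqrt3\,\rho^{1/4}.$$
The left inequality holds because an interval of given length has the most Normal mass when it is centered at the mean. As $\Phi(-z/3)=\rho^{1/9+o(1)}$, the display forces $\sigma_u\le3\sigma_t$ once $\rho_0$ is small.

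Under (iii), let $r_t=W_t(0.75)$, and let $m_t$ be the midpoint of a corresponding interval. An interval of $P_t$-probability at least $0.98$ has $P_u$-probability at least $1-\sqrt{0.02e}>3/4$. Hence $r_u\le W_t(0.98)\le Ar_t$.

By (S.2), every $r_t$ is at most $\bar r=8\tau e^{\omega\lceil\Delta/\delta\rceil}$. If $|u-t|\le1/2$, then (S.1) gives $P_u[|T-m_t|>r_t]\le e^{1/8}/2<3/4$. The intervals for $t$ and $u$ therefore intersect, and $|m_u-m_t|\le2\bar r$. Likewise $|m_0-\theta_0|\le2\bar r$. Taking $\lceil2\Delta\rceil$ steps yields $|m_\Delta-\theta_0|+r_\Delta\le(4\Delta+5)\bar r$, which proves the claim. ∎

We now build paths of densities. Fix an even $C^\infty$ function $G$ supported in $[-1,1]$, with $G=1$ on $[-1/2,1/2]$ and $\int_0^\infty G=0$. Put $g_h(u)=c_0h^sG(u/h)$. For $h$ below some $\bar h\le1$, the function $g_h$ integrates to zero on $\mathcal X$, and $\int_{\mathcal X}g_h^2$ is a constant multiple of $h^{2s+1}$.

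Call $f$ *admissible* if
$$f=1+\sum_lt_lg_{h_l},\qquad t_l\in[0,1],\quad h_1\le\bar h,\quad h_{l+1}\le h_l/2,$$
where the sum is finite or infinite. For $c_0$ small, every admissible $f$ lies in $\Sigma(s,L)$ and satisfies $1/2\le f\le3/2$.

To check the Hölder condition, let $k=\lceil s\rceil-1$. If $s-k<1$, the increments of $f^{(k)}$ are bounded by
$$Cc_0\sum_l\min\{h_l^{s-k},\,|u-v|h_l^{s-k-1}\}\le Cc_0|u-v|^{s-k}.$$
If $s-k=1$, the functions $g_{h_l}^{(k+1)}$ are bounded by $Cc_0$ and have essentially disjoint supports.

Given a finite admissible $f_0$ and $\Delta>0$, define $h$ by $\Delta^2=nB\int_{\mathcal X}g_h^2$, and put $f_t=f_0+(t/\Delta)g_h$ for $0\le t\le\Delta$. These densities are admissible when $h$ is small. The laws $P_t$ of the sample satisfy
$$\mathbb E_t\Big[\Big(\frac{dP_u}{dP_t}\Big)^2\Big]=\Big(1+\int\frac{(f_u-f_t)^2}{f_t}\Big)^n\le e^{(u-t)^2},$$
so (S.1) follows from the Cauchy–Schwarz inequality.

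**Lemma 2.** Let $\nu\in(\nu_s,1/2)$, $R_n(f_0)\le n^{-\nu}$, and $1\le\Delta\le n^{(\nu-\nu_s)/2}$. Suppose that one of (i)–(iii) holds for $\hat\theta$ along the path, with
$$\omega\lceil\Delta/\delta\rceil\le\tfrac14(\nu-\nu_s)\log n. \tag{S.3}$$
Then for large $n$, $R_n(f_\Delta)\ge c_*(\Delta^2/n)^{\nu_s}$, where $c_*>0$ does not depend on $f_0$.

*Proof.* By Lemma 1, with $P_\Delta$-probability at least $3/4$,
$$|\hat\theta-f_0(0)|\le80\,n^{-\nu+3(\nu-\nu_s)/4}=o(n^{-\nu_s}).$$
On the other hand, $f_\Delta(0)-f_0(0)=c_0h^s$ is a constant multiple of $(\Delta^2/n)^{\nu_s}\ge n^{-\nu_s}$. ∎

### S.2.2 Proof of the Lower Bounds in Theorem 2

Apply Lemma 2 with $f_0=1$ and $\Delta^2=c_1\lambda$, using (i) for part (a) and (ii) for part (b). In both cases,
$$\omega\lceil\Delta/\delta\rceil\le\omega+C\sqrt{c_1}\log n,\qquad\omega=o(\log n).$$
Hence (S.3) holds for a small constant $c_1\le1$. The bounds on $\Delta$ hold for large $n$ by the assumptions on $\lambda$ and $\kappa$. ∎

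### S.2.3 Proof of Theorem 1(b) and (c)

Let $\hat\theta$ adapt at price $\lambda_n$, and work along a subsequence on which $\lambda_n=O(\log^2n)$. For part (c), take a subsequence on which $\lambda_n=o(\log^2n)$.

Fix $\nu\in(\nu_s,\nu_S)$. A finite admissible $f_0$ is infinitely differentiable, so $R_n(f_0)\le n^{-\nu}$ for large $n$. Take $\Delta=C_1\sqrt{\lambda_n}$, with $C_1$ so large that the conclusion of Lemma 2 contradicts the assumed rate on $\Sigma(s,L)$. The constant $C_1$ does not depend on $f_0$.

It follows that, for large $n$, each of (i)–(iii) fails somewhere on the path whenever its parameters satisfy (S.3). In part (b), (S.3) holds for (i) with $\rho=1/4$ and a small fixed $\kappa$, and for (ii) with a small fixed $\rho$. In part (c), it holds for (i) with $\rho=1/4$ and any fixed $\kappa$, and for (iii) with any fixed $A$.

Select one of these conditions and start from $f^{[0]}=1$. Given $f^{[l-1]}$, choose a large $n_l$ in the subsequence and a point
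$$f^{[l]}=f^{[l-1]}+t_lg_{h_l}$$
on the path at which the condition fails for sample size $n_l$. In part (c), use $\kappa=l$ or $A=l$ at this step. Since $h_l\to0$ as $n_l\to\infty$, we may require $h_l\le h_{l-1}/2$ and $\sup|g_{h_l}|\le2^{-l}/n_{l-1}$.

The limit $f$ is admissible, and $n_l\sup|f-f^{[l]}|\to0$. The likelihood ratio between samples of size $n_l$ from $f$ and from $f^{[l]}$ thus tends to one uniformly. Passing from $f^{[l]}$ to $f$ therefore changes all probabilities by $o(1)$, and changes the variance of $\hat\theta$ by a factor $1+o(1)$.

Consequently, at $f$ and for large $l$:

* under the choice (i), $\hat\sigma$ is not $(\kappa/2,1/5)$-accurate;
* under the choice (ii), $\hat\theta$ is not $\rho/2$-Normal;
* under the choice (iii), $W(0.99)>l\,W(0.74)$.

The first two statements give part (b) and the claim about $\hat\sigma$ in part (c). If $(\hat\theta-m_n)/\sigma_n$ had an atomless limit, then $W(0.99)/\sigma_n$ would be bounded above and $W(0.74)/\sigma_n$ bounded away from zero. This contradicts the third statement. ∎

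## S.3 Proof of Theorem 3

### S.3.1 Preliminaries

Let $\Pi(w)=1/(1+e^{-w})$. Then
$$\psi'(y)=\Pi(\beta(y-\Lambda))+\Pi(-\beta(y+\Lambda))\in(0,1).$$
Since $0<\Pi'\le\Pi$, we have
$$|\psi''|\le\beta\psi',\qquad e^{-\beta|x|}\le\frac{\psi'(y+x)}{\psi'(y)}\le e^{\beta|x|}. \tag{S.4}$$
The function $y-\psi(y)$ is odd and increases to $\Lambda$. Together with $\Pi(w)\le e^w$ and $\log(1+x)\le x$, this gives
$$|\psi(y)-y|\le\Lambda,\qquad|\psi(y)|\le\beta^{-1}e^{\beta(|y|-\Lambda)},\qquad\psi'(y)\le2e^{\beta(|y|-\Lambda)}. \tag{S.5}$$

Put $a_0^2=(V/h_0-1)/n$. As $V\ge1$ and $h_0\le1/2$, we have $a_0\asymp(nh_0)^{-1/2}$. Define
$$\chi_0=\frac{K_{h_0}-1}{\sqrt n\,a_0},\qquad\chi_j=\frac{K_{h_j}-K_{h_{j-1}}}{\sqrt n\,a_j}\quad(1\le j\le J).$$
The windows $h_j\mathcal X$ are nested, and each $K_h$ is a polynomial on its window that reproduces polynomials. Hence $\int K_hK_{h'}=V/\max(h,h')$ and $\int K_h=1$. It follows that $1,\chi_0,\dots,\chi_J$ are orthonormal in $L^2(\mathcal X)$.

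The covariance matrix $\Gamma$ of $\chi(X_1)$ therefore satisfies
$$B^{-1}I\preceq\Gamma\preceq BI, \tag{S.6}$$
because $\mathbb V[b'\chi(X_1)]=\min_x\int(b'\chi-x)^2f$. Let $\hat\Gamma$ be the sample covariance matrix of $\chi(X_i)$, with divisor $n$.

Extend $D$ by $D_j=n^{-1/2}\sum_i\chi_j(X_i)$ for $0\le j\le J$, so that $\hat f_{h_0}=1+a_0D_0$. Write
$$d=\mathbb E[D],\qquad\xi=D-d=\sum_i\eta_i,\qquad\eta_i=\frac{\chi(X_i)-\mathbb E\chi(X_i)}{\sqrt n}.$$
With $\varepsilon=N^{-1/2}$, we have $|\eta_{ij}|\le C(nh_j)^{-1/2}$ and $|\eta_i|\le C\varepsilon$. Also $\varepsilon\le\beta/(2\log n)$ and $J+1\le C\log n$.

The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives $\mathbb E e^{t\xi_j}\le e^{Bt^2}$ for $|t|\le c/\varepsilon$. Thus, for $2\le q\le c/\beta^2$,
$$\|\xi_j\|_{2q}\le C\sqrt q,\qquad\|e^{\beta|\xi_j|}\|_{2q}\le C,\qquad\|e^{\beta|\xi_j|}-1\|_q\le C\beta\sqrt q. \tag{S.7}$$
The last bound follows from the first two, since $e^x-1\le xe^x$. All three remain true if one summand is removed from $\xi_j$.

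Finally, $\hat\Gamma=\sum_i\eta_i\eta_i'-\xi\xi'/n$. Each entry of the first sum has summands bounded by $C\varepsilon^2$ and total variance at most $C\varepsilon^2$. Bernstein's inequality and (S.7) bound the $L^q$ norm of each entry of $\hat\Gamma-\Gamma$ by $C(\varepsilon\sqrt q+\varepsilon^2q)\le C\varepsilon\sqrt q$. Hence
$$\big\||\hat\Gamma-\Gamma|_F\big\|_q\le C(J+1)\varepsilon\sqrt q\le C\beta\sqrt q. \tag{S.8}$$

### S.3.2 Risk

On $\Sigma(s,L)$, Taylor's theorem gives $|\mathbb E\hat f_h-f(0)|\le CLh^s$. Therefore $a_j|d_j|\le CLh_j^s$ for $j\ge1$. We use the decomposition
$$\hat\theta-f(0)=a_0\xi_0+\sum_{j=1}^Ja_j\{\psi(D_j)-d_j\}+\{\mathbb E\hat f_{h_J}-f(0)\}. \tag{S.9}$$

If $|d_j|\le\Lambda/2$, then (S.5), (S.7), and $\beta\Lambda=2\log n$ give $\|\psi(D_j)\|_2\le C/(\beta n)\le C\Lambda/n$. For every $d_j$, we have $\|\psi(D_j)-d_j\|_2\le\Lambda+\sqrt B$. Combining the two cases,
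$$\|\psi(D_j)-d_j\|_2\le C\min(|d_j|,\Lambda)+C\Lambda/n. \tag{S.10}$$

The last terms contribute $C\sum_ja_j\Lambda/n\le C/n$. Splitting the remaining geometric sum at $h_j=(\Lambda^2/n)^{1/(2s+1)}$ gives
$$\sum_j\min\{Lh_j^s,\ \Lambda(nh_j)^{-1/2}\}\le C_{s,L}(\Lambda^2/n)^{\nu_s}.$$
Since $h_J<2N/n$, the final term of (S.9) is at most $CL(2N/n)^s$, which is of no larger order. At the uniform density, this term and all the $d_j$ vanish. This proves part (a).

### S.3.3 Linearization

Put $w_0=\hat w_0=1$, and for $j\ge1$ put $w_j=\psi'(d_j)$ and $\hat w_j=\psi'(D_j)$. Let $b_j=a_jw_j$, $\hat b_j=a_j\hat w_j$, and $\bar\sigma^2=b'\Gamma b$. By (S.6), $\bar\sigma\asymp|b|$. We have
$$\hat\theta-\mathbb E\hat\theta=b'\xi+U-\mathbb EU,\qquad U=\sum_{j\ge1}a_j\{\psi(D_j)-w_jD_j\}.$$

Let $D^-=D-\eta_1$ and $\xi^-=\xi-\eta_1$, which are independent of $X_1$. Let $U_1$ be $U$ evaluated at $D^-$. Taylor's theorem and (S.4) give
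$$U-U_1=\sum_{j\ge1}a_j\{\psi'(D_j^-)-w_j\}\eta_{1j}+\sum_{j\ge1}r_j,\qquad|r_j|\le C\beta b_je^{\beta|\xi_j^-|}\eta_{1j}^2.$$

Condition on $D^-$ and use (S.6), (S.4), and (S.7). The first sum then has second moment at most
$$\frac Bn\sum_jb_j^2\,\mathbb E\big[(e^{\beta|\xi_j^-|}-1)^2\big]\le\frac{C\beta^2|b|^2}{n}.$$
The second sum has $L^2$ norm at most
$$C\beta\sum_jb_j(nh_j)^{-1/2}n^{-1/2}\le C\beta\varepsilon|b|/\sqrt n .$$
The Efron–Stein inequality now yields
$$\mathbb V[U]\le C\beta^2\bar\sigma^2,\qquad\text{and hence}\qquad|\mathrm{sd}_f/\bar\sigma-1|\le C\beta. \tag{S.11}$$

### S.3.4 Studentization and Coverage

Since $\hat M-1=\sqrt n\,\hat b'\chi$, we have $\hat\sigma^2=\hat b'\hat\Gamma\hat b$. By (S.4),
$$|\hat b-b|^2\le\sum_jb_j^2(e^{\beta|\xi_j|}-1)^2.$$
Minkowski's inequality in $L^{q/2}$ and (S.7) give $\||\hat b-b|\|_q\le C\beta\sqrt q\,|b|$.

Apply Markov's inequality to this bound and to (S.8). With probability at least $1-2e^{-q}$, both $|\hat b-b|/|b|$ and $|\hat\Gamma-\Gamma|_F$ are at most $C\beta\sqrt q$. On that event, (S.6) gives $|\hat\sigma/\bar\sigma-1|\le C\beta\sqrt q$. With (S.11), this proves part (b).

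For part (c), the summands of $b'\xi/\bar\sigma$ are bounded by $C\varepsilon$, so its Berry–Esseen error is at most $C\beta$. By (S.11), $|U-\mathbb EU|\le\beta^{2/3}\bar\sigma$ outside an event of probability $C\beta^{2/3}$. Taking $q=\log(1/\beta)$ above gives $|\hat\sigma/\bar\sigma-1|\le C\beta^{2/3}$ outside an event of probability $2\beta$. The claim follows from
$$\sup_z|\Phi((1+x)z+y)-\Phi(z)|\le C(|x|+|y|),\qquad|x|\le1/2.$$

For part (d), we have $\max_{j\ge1}|d_j|\le CL(nh_0^{2s+1})^{1/2}\to0$. The bound preceding (S.10) gives
$$|\mathbb E\hat\theta-f(0)|\le C(Lh_0^s+1/n)=o(a_0).$$
As $\bar\sigma\ge ca_0$, the result follows from part (c). ∎

### S.3.5 Proof of Theorem 1(a) and the Upper Bound in Theorem 2(a)

Use Theorem 3 with $h_0=1/2$. For Theorem 1(a), take $\beta=2\log n/\sqrt{\lambda_n}$ and $q=1/\beta$, so that $\Lambda^2=\lambda_n$. For Theorem 2(a), take $q=2\log(1/\rho)$ and $\beta=c_2\kappa/\sqrt q$ with $c_2$ small, so that $\Lambda^2\asymp\lambda$. In both cases $\Lambda^2\le n/2$ for large $n$. ∎

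## S.4 Proof of the Upper Bound in Theorem 2(b)

### S.4.1 A Shrinkage Rule That Preserves Normality

The next lemma shows that the skewness introduced by $\psi$ can be removed to exponential accuracy. The construction solves the heat equation backward, and then shows that the resulting signed kernel is almost positive.

**Lemma 3.** Put $v=\psi'/\beta$. There are universal constants $c,C$ such that, for $\beta\le c$ and any $\Lambda>0$, there is a Markov kernel $Q$ with the following properties.

(a) $\int|t-\psi(y)|^3\,Q(dt\mid y)\le Cv(y)^3$ for every $y$.

(b) For every $d$, if $Y\sim\mathcal N(d,1)$ and $T\mid Y\sim Q(\cdot\mid Y)$, then the law of $T$ is within $Ce^{-c/\beta^2}$ of $\mathcal N(\psi(d),v(d)^2)$ in total variation.

*Proof.* **Step 1: analytic bounds.** The function $\psi$ is analytic on $|\operatorname{Im}z|<\pi/\beta$. For real $w$ and complex $|\zeta|\le1/100$,
$$\frac{\Pi(w+\zeta)}{\Pi(w)}=\frac1{1+(1-\Pi(w))(e^{-\zeta}-1)}$$
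is within $2|\zeta|$ of one. Put $r=1/(400\beta)$. For real $y$ and $|z-y|\le4r$, it follows that
$$|v(z)/v(y)-1|\le1/50,\qquad|\psi(z)-\psi(y)|\le v(y)/50 .$$

For real $t$, define
$$p_z(t)=\frac1{v(z)}\phi\Big(\frac{t-\psi(z)}{v(z)}\Big)=e^{F(z)},\qquad u=\frac{t-\psi(y)}{v(y)},$$
where $F$ is analytic and real on the real axis. The preceding bounds give, for $|z-y|\le4r$,
$$|F(z)-F(y)|\le\frac{1+u^2}{10},\qquad|p_z(t)|\le\frac{e^{-u^2/4}}{v(y)}. \tag{S.12}$$
Also $\int p_z(t)\,dt=1$, because $|\arg v(z)|<\pi/4$.

Define
$$q(t\mid y)=\int_{-r}^rp_{y+ix}(t)\phi(x)\,dx .$$
This function is real by conjugation symmetry. It obeys $|q|\le e^{-u^2/4}/v(y)$, and its integral over $t$ is $\mathbb P[|Z|\le r]$.

**Step 2: near positivity.** Suppose $1+u^2\le r^2$. By (S.12) and Cauchy's estimates, $|F'|\le r/20$ and $|F''|\le1/20$ on $|z-y|\le2r$. Let $H(z)=F(z)+(z-y)^2/2$, so that
$$q(t\mid y)=(2\pi)^{-1/2}\int_{-r}^re^{H(y+ix)}\,dx .$$
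The derivative $H'$ has a real zero $z_*$ with $|z_*-y|\le r/20$. Shift the segment of integration to $\operatorname{Re}z=z_*$. By (S.12), the two horizontal sides contribute at most $Ce^{-r^2/4}e^{-u^2/4}/v(y)$ in modulus.

On the new segment,
$$H(z_*+ix)=H(z_*)-\tfrac12x^2(1+\vartheta_x),\qquad|\vartheta_x|\le1/20 .$$
The real part of its contribution is therefore at least
$$e^{H(z_*)}\big\{\mathbb P[|Z|\le r]-\mathbb E[e^{Z^2/40}-1]\big\}>0 .$$

The region $1+u^2>r^2$ carries at most $Ce^{-r^2/4}$ of the mass of $|q|$. Altogether, the negative part of $q(\cdot\mid y)$ has mass at most $Ce^{-r^2/4}$, uniformly in $y$.

Let $Q(\cdot\mid y)$ be the normalized positive part of $q(\cdot\mid y)$. It is within $Ce^{-r^2/4}$ of $q(\cdot\mid y)$ in $L^1$. Part (a) follows from the bound on $|q|$.

**Step 3: the marginal law.** Let $Z_1,Z_2$ be independent standard Normal variables. Then
$$\mathbb E[q(t\mid Y)]=\mathbb E\big[p_{d+Z_1+iZ_2}(t)\,\mathbf 1\{|Z_2|\le r\}\big].$$
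By rotational symmetry and the mean value property, the event $|Z_1+iZ_2|\le r$ contributes exactly $(1-e^{-r^2/2})p_d(t)$. The remaining event has probability at most $e^{-r^2/2}$. On it, (S.12) with $y=\operatorname{Re}z$ gives $\int|p_z(t)|\,dt\le C$. This proves part (b). ∎

### S.4.2 The Estimator and Its Risk

Use the notation of Section S.3 with
$$h_0=1/2,\qquad\beta=c_3/\sqrt{\log(1/\rho)},\qquad N=n^{2\gamma}\log^4n,$$
where $c_3$ is small. Then $\Lambda^2\asymp\lambda$, and $\Lambda^2\le N\le n/2$ for large $n$. Divide each $\chi_j$ by $\sqrt{2B}$ and multiply each $a_j$ by the same factor. This changes only constants, and ensures that $\Gamma\preceq I/2$.

Let $\tilde\Gamma$ be the Frobenius projection of $\hat\Gamma$ onto the convex set $\{0\preceq A\preceq I/2\}$. Given the data, draw $\zeta\sim\mathcal N(0,I-\tilde\Gamma)$ and put $Y=D+\zeta$. Then draw $T_j\sim Q(\cdot\mid Y_j)$ independently for $1\le j\le J$, and set
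$$\hat\theta^*=1+a_0Y_0+\sum_{j=1}^Ja_jT_j .$$

We have $\|Y_j-d_j\|_2\le C$ and $\|e^{\beta|Y_j-d_j|}\|_2\le C$, so (S.10) holds for $\psi(Y_j)$. By Lemma 3(a),
$$\|T_j-\psi(Y_j)\|_2\le C\|v(Y_j)\|_2 .$$
The right side is always at most $C\Lambda$. By (S.5), it is at most $C\Lambda/n$ when $|d_j|\le\Lambda/2$. Hence (S.10) holds for $T_j$ as well.

The argument of Section S.3.2 now applies. The final bias term is $O((N/n)^s)=O(n^{-\nu_s})$, because $\gamma<\nu_s$. The risk is therefore $O((\lambda/n)^{\nu_s})$ on $\Sigma(s,L)$ and $O(n^{-1/2})$ at the uniform density.

### S.4.3 Normal Approximation

Let $f\in\mathcal F$. We first show that $Y$ is close to $\mathcal N(d,I)$ in total variation.

The matrices $I-\tilde\Gamma$ and $I-\Gamma$ both lie between $I/2$ and $I$. By Pinsker's inequality and (S.8), replacing $\zeta$ by an independent $\zeta_0\sim\mathcal N(0,I-\Gamma)$ changes the law of $Y$ by at most
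$$C\,\mathbb E|\hat\Gamma-\Gamma|_F\le C(J+1)\varepsilon .$$

For any Borel set $E$, the function $y\mapsto\mathbb P[y+\zeta_0\in E]$ has third derivatives in unit directions bounded by a universal constant. Replace the $\eta_i$ one at a time by independent $\mathcal N(0,\Gamma/n)$ vectors and expand to third order. The first two moments match, so the total error is at most
$$C\{n\,\mathbb E|\eta_1|^3+(J+1)^{3/2}n^{-1/2}\}\le C\varepsilon\log^{3/2}n=o(\rho).$$

We may thus assume that $Y\sim\mathcal N(d,I)$. The $T_j$ are then independent. Lemma 3 and (S.4) give
$$\|T_j-\psi(d_j)\|_3\le Cv(d_j),\qquad\mathbb V[T_j]\ge c\,v(d_j)^2 .$$

Put $s_j=a_jv(d_j)$ and $\bar s^2=a_0^2+\sum_{j\ge1}s_j^2$. Let $\rho'=c_4\rho$, with $c_4$ a small constant. At most $\rho'^{-2}$ indices have $s_j>\rho'\bar s$. Replace the corresponding $T_j$ by the Normal variables of Lemma 3(b). This costs $C\rho'^{-2}e^{-c/\beta^2}$, which is at most $\rho'$ if $c_3$ is small enough.

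The resulting sum has variance at least $c\bar s^2$. The third absolute central moments of its non-Normal summands add up to at most $C\rho'\bar s^3$. Its Normal summands can be split into arbitrarily small independent pieces. The Berry–Esseen inequality therefore places it within $C\rho'$ of a Normal law. For small $c_4$ and large $n$, the total error is at most $\rho$. ∎

## S.5 Proofs for Section 3

### S.5.1 Proof of Theorem 4

For a distribution function $F$ on $[0,1]$, let $F^{-1}$ be its quantile function, extended by $0$ on $(-\infty,0]$ and by $1$ on $(1,\infty)$. With $H=10\log(1/\tau)$, define
$$I_F(x)=F^{-1}(0.7+x)-F^{-1}(0.3-x),\qquad\sigma(F)=\max\Big\{\tau,\ \sup_{x\ge0}e^{-Hx}I_F(x)\Big\},$$
$$\mu(F)=\frac1{0.4}\int_{0.3}^{0.7}F^{-1}(x)\,dx .$$

If $\sup|F'-F|\le\eta$, then $F^{-1}(x-\eta)\le F'^{-1}(x)\le F^{-1}(x+\eta)$ for all $x$. Consequently,
$$e^{-H\eta}\le\frac{\sigma(F')}{\sigma(F)}\le e^{H\eta},\qquad|\mu(F')-\mu(F)|\le2.5\,\eta I_F(\eta)\le2.5\,\eta e^{H\eta}\sigma(F). \tag{S.13}$$

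Compute $A$ on $M$ disjoint blocks. Let $\hat F$ be the empirical distribution of the results, and let $F$ be the law of $A$. With $Z$ independent of the data, set
$$\hat\sigma=\sigma(\hat F),\qquad\hat\theta=\mu(\hat F)+\hat\sigma Z .$$

For $\eta=\sup|\hat F-F|$, the Dvoretzky–Kiefer–Wolfowitz inequality gives $\mathbb P[H\eta>10\beta\sqrt{q/2}]\le2e^{-q}$. Together with (S.13) and $M^{-1/2}\le\beta$, this shows that
$$\hat\theta=\mu(F)+\sigma(F)(Z+U),\qquad\|U\|_2\le C\beta .$$
Thus the standard deviation of $\hat\theta$ is $\sigma(F)(1+O(\beta))$. Part (b) follows from (S.13), and part (c) follows as in Section S.3.4.

Under the condition in part (a), $|F^{-1}(x)-\theta|\le r$ for $0.2\le x\le0.8$. Hence $|\mu(F)-\theta|\le r$, and $I_F(x)\le2r$ for $x\le0.1$. For $x>0.1$, we have $e^{-Hx}I_F(x)\le\tau$. Therefore $\sigma(F)\le\max(2r,\tau)$, which proves part (a). ∎

### S.5.2 Proof of Theorem 5

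For the lower bound, let $\mathcal R$ be the maximal risk. We may assume that $\mathcal R\le k\log^2(p/k)$. Put $\Delta=\log(p/k)/12$. Choose a uniformly random set $E$ of $k-1$ coordinates, and a uniformly random coordinate $j\notin E$.

At $\mu=\Delta\mathbf 1_E$, the average of $\mathbb E[\hat\mu_j^2]$ over $(E,j)$ is at most $2\mathcal R/p$. For at least half of the pairs, it follows that
$$\mathbb E[\hat\mu_j^2]\le4\mathcal R/p\le(k/p)^{2/3}.$$

For such a pair, the laws $P_t=\mathcal N(\Delta\mathbf 1_E+t\mathbf 1_{\{j\}},I_p)$ satisfy (S.1). Apply Lemma 1(i) with $\omega=2$ and $\delta^2=\log2$. With $P_\Delta$-probability at least $3/4$,
$$|\hat\mu_j|\le40e^2(\Delta+1)(k/p)^{1/3-1/(6\delta)}\le\Delta/2,$$
provided $p/k$ is large. Given the set $E\cup\{j\}$, the coordinate $j$ is uniform on it. Hence
$$\mathcal R\ge k\cdot\tfrac12\cdot\tfrac34\cdot(\Delta/2)^2 .$$

For the upper bound, take $\hat\mu_j=\psi(Y_j)$ and $\hat\sigma_j=\psi'(Y_j)$, with $\beta$ a small constant and $\Lambda=\log(p/k)/\beta$. By (S.5), a zero coordinate has risk at most $C(k/p)^2$, and any coordinate has risk at most $(\Lambda+1)^2$. The total risk is at most $Ck\log^2(p/k)$.

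Write $Y_j=\mu_j+Z$. By (S.4),
$$|\psi(Y_j)-\psi(\mu_j)-\psi'(\mu_j)Z|\le\beta\psi'(\mu_j)Z^2e^{\beta|Z|},$$
so the standard deviation of $\hat\mu_j$ is $\psi'(\mu_j)(1+O(\beta))$. Also $|\log(\hat\sigma_j/\psi'(\mu_j))|\le\beta|Z|$. For small $\beta$, the standard error is therefore $(1,1/4)$-accurate. ∎
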